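\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rmk}[Thm]{Remark}

\newcommand{\Mbar}{\overline{M}}
\newcommand{\sss}{\mathbb{S}}
\newcommand{\wG}{\widetilde{\Gamma}_g}

\title{Lefschetz fibrations and the ample cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A symplectic Lefschetz fibration with $n$ marked sections defines a sphere in
$\Mbar_{g,n}$. We give a numerical criterion for every ample class to be
positive on this sphere. For $g\geq2$ the criterion is the single inequality
$10\lambda\geq\delta_0+2\delta_+$, whatever the markings, and the class of the
sphere is then a non-negative combination of one-dimensional strata.
Positivity follows for all fibrations of genus two and all hyperelliptic
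fibrations. We also prove it in genus one and for symplectic line
arrangements, and we construct fibrations showing that no coefficient in the
inequality can be improved. Whether the inequality holds for every fibration
of genus at least three remains open.
\end{abstract}

\section{Statement of Results}

Smith \cite{Smith} proved that the Hodge class $\lambda$ and the
Weil--Petersson class are positive on the sphere in $\Mbar_g$ defined by any
Lefschetz fibration, holomorphic or not. He described this as a
``symplectic ampleness'' phenomenon. The phrase suggests a precise question:
is \emph{every} ample class positive on every such sphere? By Kleiman's
criterion, a negative answer would give a symplectic fibration whose numerical
invariants cannot be approximated, even up to scale, by those of algebraic
families of stable curves over possibly reducible bases.

We answer the question in several cases. For $g\geq3$ we reduce it to one
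inequality, which we neither prove nor disprove. We allow marked sections, as
explained in the next section. For a fibration of genus $g\geq2$, let
$\delta_0$ and $\delta_+$ be the numbers of irreducible and reducible singular
fibres which remain when the markings are forgotten, and put
$$\Theta\ =\ 10\lambda-\delta_0-2\delta_+ .$$
An \emph{F--curve} is a one-dimensional stratum of $\Mbar_{g,n}$.

\begin{Thm}\label{main}
Let $S$ be the sphere in $\Mbar_{g,n}$ defined by a marked Lefschetz
fibration. If $g\geq2$ the following are equivalent:
\begin{enumerate}
\item[(a)] every ample class is positive on $S$;
\item[(b)] $[S]$ is a non-negative combination of classes of F--curves;
\item[(c)] $\Theta\cdot S\geq0$.
\end{enumerate}
If $g=1$ then (a) and (b) always hold.
\end{Thm}

The proof does not require a description of the ample cone. This matters
because the conjecture that F--curves always generate the cone of curves has
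recently been disproved \cite{Ffalse}.

Write $\delta=\delta_0+\delta_+$. The \emph{slope} of a fibration is
$(12\lambda-\delta)/\lambda$. Monden \cite{Monden} showed that symplectic
fibrations can violate the lower bound $4-4/g$ satisfied by holomorphic ones.
\c{C}engel and Korkmaz \cite{CK} found slopes tending to $2$ in each genus
$g\geq3$; see also \cite{AC}. Following a suggestion of Baykur and Hamada,
they conjectured that the slope is never less than $2$.

\begin{Cor}\label{cor}
\begin{itemize}
\item Every ample class is positive on the sphere of a marked Lefschetz
fibration of genus one or two. The same holds in any genus $g\geq3$ if the
underlying unmarked fibration is hyperelliptic.
\item Every ample class on $\Mbar_3$ is positive on every Lefschetz fibration
of genus three if and only if the \c{C}engel--Korkmaz conjecture holds in
genus three.
\end{itemize}
\end{Cor}

In the examples of \cite{CK}, $\Theta$ grows like $\sqrt\lambda$. It can in
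fact be held constant, even in the presence of reducible fibres of all types.
For $1\leq i\leq g/2$, let $\delta_i$ count the vanishing cycles which cut off
a subsurface of genus $i$.

\begin{Thm}\label{sharp}
Let $g\geq3$.
\begin{enumerate}
\item[(i)] For each $m\geq0$ there is a Lefschetz fibration of genus $g$
without reducible fibres for which $\lambda=2g+m$ and $\Theta=4g-8$. Its total
space satisfies $c_1^2=2\chi_h-2g-2$.
\item[(ii)] There are constants $C$ and $C'$, depending only on $g$, with the
following property. For any non-negative integers $m$ and $m_i$ with
$3m\geq4\sum m_i$, some Lefschetz fibration of genus $g$ has $\lambda=m+C$,
$\Theta=C'$ and $\delta_i=m_i$ for $1\leq i\leq g/2$.
\end{enumerate}
\end{Thm}

Genus zero is different. There we treat the fibrations which come from line
arrangements.

\begin{Thm}\label{lines}
The class in $\Mbar_{0,n+1}$ defined by an arrangement of $n$ symplectic
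lines, not all concurrent, is a sum of classes of F--curves. In particular
every ample class is positive on it, whether or not the arrangement can be
realised by complex lines.
\end{Thm}

\section{Recalling Lefschetz fibrations}

Suppose $2g-2+n>0$, and let $\Gamma_{g,n}$ be the pure mapping class group of
a surface of genus $g$ with $n$ marked points. A \emph{marked Lefschetz
fibration} is given by a relation
$$t_{c_1}t_{c_2}\cdots t_{c_r}\ =\ 1,\qquad r\geq1,$$
in $\Gamma_{g,n}$. Here $t_c$ is the positive Dehn twist about $c$, and no
$c_j$ bounds a disc containing fewer than two marked points. The relation
determines a smooth family of stable pointed curves over $\sss^2$, and hence a
sphere $S$ in the moduli stack $\Mbar_{g,n}$. This sphere meets the boundary
transversely and positively, once for each twist.

For $n=0$ these are the relatively minimal fibrations of \cite{Smith}.
Fibrations with $n$ disjoint sections, such as blown-up pencils, are also
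examples. A vanishing cycle bounding a disc with several marked points records
a positive intersection of the corresponding sections, which has been blown
up.

The group $H^2(\Mbar_{g,n};\mathbb R)$ is spanned by $\lambda$, the cotangent
classes $\psi_k$ and the boundary classes \cite{ArC}. We write $\delta_0$ for
the boundary class of non-separating nodes. We write
$\delta_{i,I}=\delta_{g-i,I^c}$ for the class of nodes cutting off genus $i$
together with the markings in $I\subset\{1,\dots,n\}$. Sums over boundary
classes always count each divisor once.

For $g\geq2$, let $\omega_k$ be the pull-back of the cotangent class under the
map to $\Mbar_{g,1}$ which retains only the $k$th marking. Then
\begin{equation}\label{classes}
\psi_k=\omega_k+\sum_{I\ni k,\ |I|\geq2}\delta_{0,I},
\qquad
\Theta=10\lambda-\delta_0-2\sum_{0<i<g}\delta_{i,I}.
\end{equation}
The class $\Theta$ is pulled back from $\Mbar_g$. It is nef
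\cite[Section 6]{GKM}, and for $g=2$ it is zero \cite{Mumford}. For $g=1$ the
first formula in (\ref{classes}) holds with $\lambda$ in place of $\omega_k$,
and $\delta_0=12\lambda$.

Let $g\geq2$. Forgetting the markings, and discarding the twists which become
trivial, gives a relatively minimal fibration $X\to\sss^2$, possibly with no
singular fibres. We shall use two known facts about it.
\begin{itemize}
\item We have $\sigma(X)=4\lambda\cdot S-\delta$ and $\lambda\cdot S\geq0$
\cite{Smith}.
\item We have $\omega_k\cdot S\geq0$. Indeed this number is minus the square
of the $k$th section in $X$. That square is negative if $X$ has a singular
fibre \cite{Smith2,Stipsicz}. Otherwise $X$ is a product and the square is
zero.
\end{itemize}

\medskip\noindent\textbf{A sketch of the proof}
\begin{enumerate}
\item The sphere $S$ is non-negative on $\lambda$, on each $\omega_k$ and on
each boundary class.
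\item Any class which is non-negative on F--curves is a non-negative
combination of those classes and $\Theta$.
\item Duality for polyhedral cones then gives Theorem \ref{main}.
\end{enumerate}

\section{Classes which are non-negative on F--curves}

Call a class \emph{F--nef} if it is non-negative on every F--curve. The test
curves used below are taken from the list of Gibney, Keel and Morrison
\cite[Section 2]{GKM}.

\begin{Prop}\label{decomp}
For $g\geq2$, every F--nef class on $\Mbar_{g,n}$ is a non-negative
combination of $\Theta$, $\lambda$, the $\omega_k$ and boundary classes. For
$g=1$ it is a non-negative combination of boundary classes.
\end{Prop}

\begin{proof}
Write the class as
$$N\ =\ a\lambda+\sum_k e_k\psi_k-b_0\delta_0-\sum b_{i,I}\delta_{i,I},$$
and set $b_{0,\{k\}}=e_k$ and $b_{g-i,I^c}=b_{i,I}$.

A pencil of plane cubics, attached along a base point to a fixed curve
carrying all the markings, gives
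\begin{equation}\label{tail}
a-12b_0+b_{1,\emptyset}\ \geq\ 0.
\end{equation}
For $(g,n)=(1,1)$ we use the pointed pencil itself.

The other test curves are built from the universal curve over $\Mbar_{0,4}$ by
attaching fixed curves along its four sections. Each section has square $-1$,
there are three singular fibres, and $\lambda$ has degree zero. If a
prescription calls for an unmarked rational curve attached at just two points,
we glue those two sections to each other instead. Each resulting family is
numerically a positive multiple of an F--curve.

Suppose $0<i<g$. Attach two sections to a connected curve of genus $i-1$
carrying $I$, and the other two to a connected curve of genus $g-i-1$ carrying
$I^c$. Then $\delta_0$ has degree $2-4$ and $\delta_{i,I}$ has degree $1$, so
\begin{equation}\label{bridge}
b_{i,I}\ \leq\ 2b_0 .
\end{equation}

Next let $I$ and $J$ be disjoint and non-empty. Attach rational tails carrying
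$I$ and $J$ to two of the sections; for a singleton, mark the section itself.
Attach the other two sections to a connected curve of genus $g-1$ carrying the
remaining markings. Now $\delta_0$ has degree $2-2$, and we obtain
$b_{0,I\cup J}\leq b_{0,I}+b_{0,J}$. By induction,
\begin{equation}\label{subadd}
b_{0,I}\ \leq\ \sum_{k\in I}e_k .
\end{equation}

If $g\geq2$, mark one section by $k$ and attach the other three to a connected
curve of genus $g-2$ carrying the remaining markings. Then $\psi_k$ has degree
$1$ and $\delta_0$ has degree $3-3$, so $e_k\geq0$. If $g\geq3$, attach all
four sections to a connected curve of genus $g-3$. Then $\delta_0$ has degree
$3-4$, so $b_0\geq0$.

For $g\geq2$ the formulae (\ref{classes}) give the identity
\begin{align*}
N\ =\ {}& b_0\Theta+(a-10b_0)\lambda+\sum_k e_k\omega_k\\
&+\sum_{0<i<g}(2b_0-b_{i,I})\,\delta_{i,I}
+\sum_{|I|\geq2}\Big(\sum_{k\in I}e_k-b_{0,I}\Big)\delta_{0,I}.
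\end{align*}
By (\ref{tail}) and (\ref{bridge}) we have $a\geq10b_0$. All the other
coefficients have been shown to be non-negative, except that of $\Theta$ when
$g=2$, and in that case $\Theta=0$.

For $g=1$ we have instead
$$N\ =\ \frac1{12}\Big(a-12b_0+\sum_k e_k\Big)\delta_0
+\sum_{|I|\geq2}\Big(\sum_{k\in I}e_k-b_{0,I}\Big)\delta_{0,I}.$$
Since $b_{1,\emptyset}=b_{0,\{1,\dots,n\}}$, the coefficients are non-negative
by (\ref{tail}) and (\ref{subadd}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $g=1$, or that $g\geq2$ and (c) holds. By Proposition
\ref{decomp} and the facts recalled in Section 2, every F--nef class is
non-negative on $S$. The finitely many classes of F--curves span a closed
convex cone whose dual is the cone of F--nef classes. Hence (b) holds.

The class $[S]$ is non-zero, since its intersection with the total boundary is
$r\geq1$. So (b) implies (a).

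Finally, $\Theta$ is nef and is therefore a limit of ample classes. So (a)
implies (c).
\end{proof}

\section{Fibrations at bounded distance from the hyperplane}

We keep track of $\lambda$ using the signatures of relations introduced by
Endo and Nagami \cite{EN}; the values we need are also collected in
\cite[Section 2]{CK}. Consider the free group on all Dehn twists of a closed
surface of genus $g$. To a relator in this group assign one quarter of the sum
of its signature and its total exponent. This is additive and invariant under
conjugation, and it vanishes on the relators which express Hurwitz moves. By
Smith's signature formula, its value on a positive relator is the degree of
$\lambda$ on the corresponding sphere.

Dividing the free group by the relators of value zero gives a central
extension $\wG$ of the mapping class group. Let $z$ denote the central element
of value one. Dehn twists have preferred lifts to $\wG$, and these are
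permuted by conjugation. A product of positive twists equal to $z^k$ defines a
fibration with $\lambda=k$.

Let $c_1,\dots,c_{2g+1}$ be the standard chain of curves, and write
$t_j=t_{c_j}$. Let $e$ be the boundary of a neighbourhood of $c_1\cup c_2$,
and let $d\cup d'$ be the boundary of a neighbourhood of
$c_1\cup c_2\cup c_3$. In $\wG$ the lantern relation holds unchanged, and
\begin{gather}
(t_1t_2)^6=z\,t_e,\qquad (t_1t_2t_3)^4=z\,t_dt_{d'},\label{chain}\\
(t_1\cdots t_{2g+1}\,t_{2g+1}\cdots t_1)^2=z^g.\label{hyp}
\end{gather}

We shall often use the following observation. Any subsequence of a positive
word can be brought to the front unchanged, at the cost of conjugating the
remaining letters. This preserves the length of the word and the topological
types of its letters.

The next lemma exchanges arbitrarily many twists at a fixed cost. The device
of absorbing large powers into a commutator is familiar from constructions of
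long factorisations \cite{DKP,BMV}.

\begin{Lem}\label{swap}
Let $c$ and $c'$ be disjoint curves whose union does not separate the surface.
For every integer $m$, the element $t_c^m\,t_{c'}^{-m}\,z^g$ of $\wG$ is a
product of $8g+4$ positive twists about non-separating curves.
\end{Lem}

\begin{proof}
After conjugating, we may take $c=c_1$ and $c'=c_3$. The word
$\phi=t_2t_3t_1t_2$ carries $c_1$ to $c_3$, and it is a subsequence of the
left side of (\ref{hyp}). Thus $z^g=\phi\phi'$, where $\phi'$ is a product of
$8g$ positive non-separating twists. Then
$$t_1^m\,t_3^{-m}\,z^g\ =\ (t_1^m\,\phi\,t_1^{-m})\,\phi',$$
and the bracket is a product of four positive non-separating twists.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Bringing the letters $t_1$ and $t_3$ to the front, write
$(t_1t_2t_3)^4=t_1^4t_3^4\,U$, where $U$ is a positive word of length four. By
(\ref{chain}) this product commutes with $t_1$ and $t_3$, and hence so does
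$U$. Taking $m$th powers gives
\begin{equation}\label{long}
(t_1^m\,t_d^{-m})\,(t_3^m\,t_{d'}^{-m})\;t_1^{3m}\,t_3^{3m}\,U^m\ =\ z^m .
\end{equation}
Modulo $2$, both $d$ and $d'$ are homologous to $c_1+c_3$. So Lemma \ref{swap}
applies to each of the two brackets. It turns (\ref{long}) into a
factorisation of $z^{2g+m}$ into $2(8g+4)+10m$ positive non-separating twists.
For the resulting fibration,
$$\Theta\ =\ 10(2g+m)-(16g+8+10m)\ =\ 4g-8.$$
The equation for the Chern numbers follows from
\begin{equation}\label{chern}
c_1^2=12\lambda-\delta-8(g-1),\qquad \chi_h=\lambda-(g-1).
\end{equation}
This proves (i).

For (ii), recall that any two non-separating curves are joined by a finite
sequence of curves in which consecutive members satisfy the hypothesis of
Lemma \ref{swap}. So for each non-separating curve $p$ there is an integer
$k(p)$ with the following property: for every $l$, the element
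$t_1^l\,t_p^{-l}\,z^{k(p)g}$ is a product of $k(p)(8g+4)$ positive
non-separating twists.

We can therefore replace a subword $t_1^l$ by that product followed by
$t_p^l$. The replacement increases $\lambda$ by $k(p)g$ and $\Theta$ by
$k(p)(2g-4)$. Neither amount depends on $l$.

For each $i$, fix a four-holed sphere whose complement has two components, of
genera $i-1$ and $g-i-1$, each with two boundary circles. Its four boundary
curves are non-separating. Of the three interior curves in the lantern
relation, one cuts off genus $i$ and the other two are non-separating.

The word constructed in (i) contains $t_1^{3m}$, and $3m\geq4\sum m_i$. For
each $i$ and each of the four boundary curves $p$, make the above replacement
with $l=m_i$. Bring the four new powers together and apply the lantern
relation $m_i$ times. Each application fixes $\lambda$, lowers $\delta_0$ by
two and raises $\delta_i$ by one, so it fixes $\Theta$. The resulting
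fibration has the required invariants.
\end{proof}

\begin{Rmk}
By (ii), the closed cone spanned by Lefschetz spheres in
$H_2(\Mbar_g;\mathbb R)$ contains a non-empty open subset of the hyperplane
$\Theta=0$. So if $\Theta$ is non-negative on all Lefschetz fibrations of
genus $g\geq3$, it defines a facet of that cone. It is in this sense that none
of its coefficients can be improved.
\end{Rmk}

\section{Applications to fibrations of low genus}

\begin{proof}[Proof of Corollary \ref{cor}]
Genus one is part of Theorem \ref{main}, and in genus two $\Theta=0$. For a
hyperelliptic fibration over the sphere we have \cite{Endo,Smith}
$$(8g+4)\lambda\ =\ g\,\delta_0+\sum_i4i(g-i)\,\delta_i .$$
It follows that
$$(8g+4)\,\Theta\ =\ (2g-4)\,\delta_0+\sum_i\big(40i(g-i)-16g-8\big)\delta_i .$$
Each coefficient in the last sum is at least $24(g-2)$. So $\Theta\geq0$, and
Theorem \ref{main} gives the first assertion.

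For the second, note that the slope is at least $2$ exactly when
$10\lambda\geq\delta$, and that this follows from $\Theta\geq0$. Conversely,
in genus three every separating vanishing cycle bounds a one-holed torus. By
(\ref{chain}), its twist can be replaced by twelve non-separating twists. This
raises $\lambda$ by one and leaves $\Theta$ unchanged. A fibration with
$\Theta<0$ would therefore give one with $\Theta<0$ and no reducible fibres,
and the slope of the latter would be less than $2$. Theorem \ref{main}
completes the proof.
\end{proof}

\section{Further applications}

An arrangement of symplectic lines in $\mathbb{CP}^2$, with positive
transverse intersections, consists of $J$--holomorphic lines for some tame
$J$. The pencil of $J$--lines through a general point gives a marked Lefschetz
fibration of genus zero. Its markings are the $n$ lines and the exceptional
section, which we label $\infty$. Each intersection point of the arrangement
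contributes one vanishing cycle, which encloses the set $\ell$ of lines
through that point. Any two elements of $[n]=\{1,\dots,n\}$ lie in exactly one
such set.

Ruberman and Starkston \cite{RS} showed that every real pseudoline arrangement
has a symplectic realisation. In particular, arrangements with no complex
realisation occur.

\begin{proof}[Proof of Theorem \ref{lines}]
In Kapranov's basis \cite{Kapranov}, any divisor class has the form
$$N\ =\ b([n])\,\psi_\infty-\sum_{I\subset[n],\ 3\leq|I|<n}b(I)\,\delta_{0,I}.$$
Put $b(I)=0$ when $|I|\leq2$. Disjoint non-empty subsets $A,B,D$ of $[n]$
determine an F--curve $F(A,B,D)$, whose fourth leg carries all the other
markings. Its degree is
\begin{align*}
N\cdot F(A,B,D)\ =\ {}& b(A\cup B\cup D)-b(A\cup B)-b(A\cup D)-b(B\cup D)\\
&+b(A)+b(B)+b(D).
\end{align*}
The class $\psi_\infty$ is the sum of the $\delta_{0,I}$ over those proper
subsets $I$ of $[n]$ which contain two chosen elements. So it has degree one
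on $S$. Hence $N\cdot S=\Phi(n)$, where
$$\Phi(k)\ =\ b([k])-\sum_\ell b(\ell\cap[k]).$$
Clearly $\Phi(1)=0$.

Fix $k\geq2$, and for $A\subset[k-1]$ put $\partial(A)=b(A\cup\{k\})-b(A)$.
The non-empty sets $\ell\cap[k-1]$ with $k\in\ell$ form a partition
$L_1,\dots,L_s$ of $[k-1]$, and
$$\Phi(k)-\Phi(k-1)\ =\ \partial([k-1])-\sum_{j=1}^s\partial(L_j).$$
For disjoint non-empty $A$ and $B$ we have
$$\partial(A\cup B)-\partial(A)-\partial(B)\ =\ N\cdot F(\{k\},A,B).$$
Telescoping gives
$$\Phi(k)-\Phi(k-1)\ =\ \sum_{j=2}^s
N\cdot F\big(\{k\},\,L_j,\,L_1\cup\dots\cup L_{j-1}\big).$$
The curves on the right do not depend on $N$. Summing over $k$ expresses $[S]$
as a sum of classes of F--curves. The sum is non-empty because
$\psi_\infty\cdot S=1$.
\end{proof}

The method of Section 3 cannot settle all of genus zero, since Pixton
\cite{Pixton} has found a nef class on $\Mbar_{0,12}$ which is not a
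non-negative combination of boundary classes. We do not know whether that
class is non-negative on every marked Lefschetz fibration.

We end with what the criterion says about 4--manifolds. Suppose a symplectic
4--manifold $Z$ carries a Lefschetz pencil of genus at least two, with
irreducible fibres in the class $H$. Then (\ref{chern}) and the adjunction
formula give
$$\Theta\ =\ c_1^2(Z)-2\chi_h(Z)+3K_Z\cdot H+2H^2 .$$
This is positive when $H$ is a large multiple of the symplectic class, so
Theorem \ref{main} has the following consequence.

\begin{Cor}
On a closed integral symplectic 4--manifold, every Lefschetz pencil of
sufficiently high degree with irreducible fibres defines a sphere on which all
ample classes are positive. This remains true when any set of its base points
is marked.
\end{Cor}

\begin{Rmk}
A proof that $\Theta\geq0$ in general would have to use more than the presence
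of a symplectic surface of genus $g$ and square zero. The elliptic surface
$E(4)$ contains such a surface of genus two, obtained by smoothing the union
of a section and two fibres. The symplectic sum of $k$ copies of $E(4)$ along
this surface has $c_1^2=8(k-1)$ and $\chi_h=5k-1$, so $c_1^2-2\chi_h$ is
unbounded below. Yet each of these sums contains symplectic surfaces of square
zero and of every genus $g\geq2$, namely connected cyclic covers of the given
surface embedded in its tubular neighbourhood.
\end{Rmk}

\end{document}
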